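\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\def\r{\mathbb{R}}
\def\c{\mathbb{C}}
\def\TC{\mathrm{TC}}
\def\Area{\mathrm{Area}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\title{Universal Minimal Surfaces of Arbitrarily Slow Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that any sequence of complete minimal surfaces in $\r^n$, $n\ge3$, with boundary and finite total curvature can be fused into one complete minimal surface whose total curvature grows as slowly as desired. This yields universal minimal surfaces of every topological type of infinite genus, with curvature and area growth arbitrarily close to those of a surface of finite total curvature. Both the topological condition and the growth bounds are optimal. We also determine which Riemann surfaces carry universal minimal immersions.
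\end{abstract}

\section{Introduction}

Throughout, $n\ge 3$, and surfaces are orientable and connected unless otherwise stated. A Riemann surface has \emph{finite conformal type} if it is a compact one, possibly with boundary, minus finitely many interior points. An open Riemann surface is \emph{parabolic} if its negative subharmonic functions are constant. Conformal minimal immersions of surfaces with boundary are assumed to extend past the boundary. We write FTC for finite total curvature. A complete minimal immersion has \emph{weak finite total curvature} (WFTC) if it has FTC on each closed region with compact boundary and finite topology.

Following L\'opez \cite{L}, a conformal minimal immersion $Y:N\to\r^n$ \emph{passes by} another one $X:M\to\r^n$, with $M$ compact and bordered, if $Y\circ h_k\to X$ uniformly for some holomorphic embeddings $h_k:M\to N$. It is \emph{universal} if it passes by every such $X$. L\'opez proved a fusion theorem for FTC surfaces in $\r^3$, and deduced that parabolic universal surfaces of WFTC exist, as do space-filling ones of any genus.

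Later work extended these results in several directions. Alarc\'on and Castro-Infantes \cite{AC} found complete dense minimal surfaces in $\r^n$ with any complex structure. Alarc\'on and L\'opez proved Runge and Mittag-Leffler theorems for FTC surfaces in $\r^n$ \cite{AL1} (see \cite{AL3} for non-orientable Runge approximation). They also showed that a generic conformal minimal immersion of any open Riemann surface is complete and passes by all minimal \emph{discs} \cite{AL2}. None of these results bounds the curvature or the area of the resulting infinite constructions from above. Examples with very fast area growth appear in \cite{CMM}.

A universal surface cannot have FTC, and we ask how close it can come. A \emph{gauge} is a nondecreasing unbounded function $\varphi:[0,\infty)\to(0,\infty)$. We call a complete minimal immersion \emph{$\varphi$-slow} if the intrinsic balls $B(r)$ about some point satisfy
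\begin{equation}\label{eq:slow}
\int_{B(r)}|\mathcal K|\,dA\le\varphi(r),\qquad \Area\, B(r)\le\big(\pi+\varphi(r)\big)r^2\qquad\text{for all } r>0,
\end{equation}
where $\mathcal K$ is the Gauss curvature.

\begin{quote}
{\bf Theorem I.} {\em For every gauge $\varphi$, every open surface of infinite genus is homeomorphic to a parabolic, $\varphi$-slow, universal minimal surface of WFTC in $\r^n$.}
\end{quote}

This is sharp in each respect. A universal surface contains subsurfaces of every genus. Moreover, if it is complete, its total curvature is infinite and $\Area\,B(r)/r^2\to\infty$ (Lemma \ref{lem:sharp}), so neither estimate in \eqref{eq:slow} can hold with $\varphi$ bounded. If only discs are to be approximated, the genus condition disappears.

\begin{quote}
{\bf Theorem II.} {\em For every gauge $\varphi$, every open surface $S$ is homeomorphic to a parabolic, $\varphi$-slow minimal surface in $\r^n$ that passes by all minimal discs, and hence is space-filling. It can be chosen of WFTC if $S$ has infinite topology.}
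\end{quote}

The construction behind both results also strengthens the main theorem of \cite{L}. An \emph{extension} of a disjoint union of bordered surfaces is a Riemann surface containing it as a closed subset whose complement has no relatively compact components.

\begin{quote}
{\bf Theorem III (Slow fusion).} {\em Let $X_k:M_k\to\r^n$ be a finite or infinite sequence of complete conformal minimal immersions of FTC, where each $M_k$ has finite conformal type and nonempty boundary. Let $\epsilon_k>0$ and let $\varphi$ be a gauge. Then there are an open parabolic extension $N$ of $\bigsqcup_k M_k$, of genus $\sum_k\mathrm{genus}(M_k)$, and a $\varphi$-slow conformal minimal immersion $Y:N\to\r^n$ of WFTC such that, on each $M_k$, $|Y-X_k|\le\epsilon_k$ and $Y$ has the same flux as $X_k$.}
\end{quote}

Theorem III of \cite{L} is this statement for $n=3$ without the growth bounds. The complex structure of $N$ is here an outcome of the construction, whereas \cite[Theorem 4.1]{L} and \cite{AL1} allow one to prescribe it. We do not discuss the absence of symmetries, which is part of \cite[Theorem II]{L}. When no growth bound is imposed, the possible complex structures can be described exactly.

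\begin{quote}
{\bf Theorem IV.} {\em An open Riemann surface $N$ carries a universal conformal minimal immersion into $\r^n$ if and only if every compact bordered Riemann surface embeds holomorphically in $N$. In that case the complete universal immersions are residual among all conformal minimal immersions $N\to\r^n$.}
\end{quote}

The main new tool is a bridge principle (Theorem \ref{th:bridge}). It joins any two complete FTC surfaces, each kept in its given position, by a surface whose total curvature is bounded \emph{independently of the accuracy of the approximation}. The algebraic bridge principle of L\'opez \cite{L2} gives no such bound, and Yang's connected sums \cite{Y} require nondegenerate summands.

Several ingredients are borrowed. Working on a degenerating family of curves is in the spirit of Traizet's opening of nodes \cite{T}. Periods are corrected with the sprays of Alarc\'on and Forstneri\v c \cite{AF}, in an algebraic form as in \cite{ALa}. Bounding the next degree before choosing the next radius is the strategy used for slowly growing universal holomorphic maps \cite{CHX,GX}. The Baire argument in Theorem IV follows \cite{AL2}.

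\section{Preliminaries on Riemann surfaces}

\subsection{Approximation results}

\begin{theorem}[Bishop \cite{B}, Royden \cite{R}]\label{th:BR}
Let $\Sigma$ be a closed Riemann surface and $p\in\Sigma$. Let $\Gamma\subset\Sigma\setminus\{p\}$ be a finite union of smooth loops with connected complement. Then every continuous function on $\Gamma$ is a uniform limit of meromorphic functions on $\Sigma$ with no pole other than $p$.
\end{theorem}

\begin{lemma}\label{lem:count}
There is a countable family of open Riemann surfaces such that every compact connected subset $M$ of an open Riemann surface $M'$ has a neighborhood biholomorphic to a member of the family.
\end{lemma}
\begin{proof}
By \cite{GN} there is a local biholomorphism $z:M'\to\c$. Take a dyadic grid in $\c$ so fine that, for all $x\in M$, each closed square containing $z(x)$ lifts to a square containing $x$. There are finitely many such lifts, and $M$ lies in a component of the interior of their union. Up to biholomorphism this interior is determined by the square that each lift covers and by the sides and vertices that the lifts share. There are only countably many such data.
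\end{proof}

\subsection{A bridge construction for Riemann surfaces}

Fix the following data, where $j=0,1$.
\begin{itemize}
\item Closed Riemann surfaces $\Sigma_j$, points $p_j\in\Sigma_j$, and closed discs $U_j\subset\Sigma_j$ with coordinates $\zeta_j:U_j\to\{|\zeta|\ge1/2\}\cup\{\infty\}$, $\zeta_j(p_j)=\infty$.
\item A finite set $T\subset(\Sigma_0\sqcup\Sigma_1)\setminus(U_0\cup U_1)$ and an integer $\nu\ge1$.
\item Meromorphic functions $v_j$ on $U_j$ with no zero or pole except possibly $p_j$.
\item For small $t>0$, functions $\mu_j=c_j(t)u_j(t\zeta_j)$. Here $t\le|c_j(t)|\le1$, and $u_j$ is holomorphic and zero-free on the unit disc with $u_j(0)=1$.
\end{itemize}
Let $W(R)$ be $\Sigma_0\sqcup\Sigma_1$ minus the two discs $\{|\zeta_j|>R\}$. Put $W=W(1)$ and $C_j=\{|\zeta_j|=1\}$. In a Riemann sphere with coordinate $\sigma$, set
\[
\Omega^t=\{|\sigma|\ge t,\ |\sigma-1|\ge t\}\cup\{\infty\},\qquad I^t=[t,1-t].
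\]
Gluing $\Omega^t$ to $W$ by $\sigma=j+t\zeta_j$ along $C_j$ gives a closed Riemann surface $\Sigma^t$. It contains $W(R)$ when $tR<1/2$. We denote the point $\sigma=\infty$ by $e$.

A \emph{section} is a pair $f=(f',f'')$ of meromorphic functions near $W$ and $\Omega^t$, respectively, with $v_jf'=\mu_jf''$ near $C_j$. This relation continues $f'$ to $W(R)$. We say that $f$ has \emph{order $\ell$} if the only possible pole of $f''$ is $e$, of order at most $\ell$. A function on $W(R)$ is \emph{admissible} if it is holomorphic and vanishes to order at least $\nu$ on $T$.

\begin{lemma}\label{lem:glue}
For every sufficiently large integer $m$ and all small $t$, the following hold. The estimates are uniform as $t\to0$, for each fixed $R$.
\begin{enumerate}[(a)]
\item Let $f$ be meromorphic on $\Sigma_0\sqcup\Sigma_1$ with poles only in $T\cup\{p_0,p_1\}$, and let $v_jf$ have a pole of order at most $m$ at $p_j$. There is a section $f_t$ of order $2m+2$ such that $f_t'-f$ is admissible and $O(t)$ on $W(R)$, and $f_t''=O(t^{-m-1})$ on $I^t$.
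\item Let $P$ be a polynomial divisible by $(\sigma(\sigma-1))^{m+3}$. There is a section $P_t$ of order $\deg P$ such that $P_t'$ is admissible and $O(t^{m+3})$ on $W(R)$, and $P_t''-P=O(t^2)$ on $I^t$.
\item There is $\ell$, independent of $t$, with the following property. For every finite subset of $\Omega^t\setminus\{e\}$ there is a section $f$ of order $\ell$, with $f'$ admissible, such that $f''$ has no zero in that subset.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the Banach algebra of functions on $C_0\cup C_1$ with absolutely convergent Fourier series, with the $\ell^1$ norm. Let $\mathcal B_m$ consist of those $G=(G_0,G_1)$ whose coefficients of index $>m$ vanish. Such a $G_j$ extends holomorphically to $|\zeta|>1$, with $|G_j(\zeta)|\le\|G\||\zeta|^m$. Let $\mathcal H$ be the space of continuous functions $F$ on $W$ that are admissible in the interior and satisfy $vF:=(v_jF|_{C_j})_j\in\mathcal B$. By the maximum principle, $\|vF\|$ is a complete norm on $\mathcal H$ that dominates $\sup_W|F|$.

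For large $m$ the operator
\[
\Lambda_0:\mathcal H\oplus\mathcal B_m\to\mathcal B,\qquad \Lambda_0(F,G)=G-vF,
\]
is onto. Indeed, split $\beta\in\mathcal B$ as $\beta^-+\beta^+$, according to negative and nonnegative indices. Choose $m'$ so that $H^1(\Sigma_j,\mathcal O(m'p_j-\nu (T\cap\Sigma_j)))=0$ for $j=0,1$. On the annuli $1/2<|\zeta_j|<1$ we can then write $\beta^+/v_j=\tilde G-F$. Here $F$ is admissible in the interior of $W$, and $\tilde G$ is holomorphic in the interior of $U_j$ except for a pole of order at most $m'$ at $p_j$. Thus $F\in\mathcal H$ and $\beta=\Lambda_0(F,\beta^-+v\tilde G)$, provided that $m\ge m'$ and $m-m'$ is at least the pole orders of the $v_j$.

Put $\chi_0=(1-\sigma)^{m+2}$ and $\chi_1=\sigma^{m+2}$. For $G\in\mathcal B_m$ define on $\Omega^t$
\[
J_tG=\sum_{j=0,1}\frac{\chi_j(\sigma)}{c_j(t)}\,G_j\Big(\frac{\sigma-j}{t}\Big).
\]
Its only possible pole is $e$, of order at most $2m+2$, and
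\begin{equation}\label{eq:seg}
J_tG=O(t^{-m-1})\|G\|\quad\text{on } I^t.
\end{equation}
On $1\le|\zeta_j|\le R$ we have
\begin{equation}\label{eq:ann}
\mu_jJ_tG=(1+\alpha_j)G_j+\beta_j,
\end{equation}
where $\alpha_j=u_j(t\zeta_j)\chi_j(j+t\zeta_j)-1$ and $\beta_j$ comes from the other summand. Both are holomorphic on the whole disc $|\zeta_j|\le R+1$. There $\alpha_j=O(t)$ and
\[
\beta_j=O(t^{-1}\cdot t^{m+2}\cdot t^{-m})\|G\|=O(t)\|G\|.
\]
By the Cauchy estimates, the operator $\Lambda_t(F,G)=(\mu_jJ_tG|_{C_j})_j-vF$ differs from $\Lambda_0$ by $O(t)$ in norm. Hence, for small $t$, every $\beta\in\mathcal B$ has a preimage under $\Lambda_t$ of norm $O(\|\beta\|)$.

For (a), note that $vf\in\mathcal B_m$. Solve $\Lambda_t(F,G)=vf-\mu J_t(vf)$, whose right-hand side is $O(t)$, and set $f_t=(f+F,\,J_t(vf+G))$. For (b), solve $\Lambda_t(F,G)=-\mu P$, whose right-hand side is $O(t^{m+3})$, and set $P_t=(F,\,P+J_tG)$. In both cases the matching relation holds on $C_j$, so the pair is a section by Morera's theorem. The estimates follow from \eqref{eq:seg} and \eqref{eq:ann}.

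For (c), the sections of order $\ell$ with admissible first component are the holomorphic sections of a line bundle on $\Sigma^t$. Its degree is $\ell$ plus a constant determined by $T$, $\nu$ and the winding numbers of the $v_j$. Once this degree is at least twice the genus, the bundle has no base points, and a generic section does the job.
\end{proof}

\section{Preliminaries on minimal surfaces}

A harmonic map $X$ is a conformal minimal immersion exactly when $\Phi=2\partial X$ has no zeros and $\Phi\cdot\Phi=0$, the dot being the complex bilinear product. Then $dX=\mathrm{Re}\,\Phi$, and the flux is given by the periods of $\mathrm{Im}\,\Phi$.

We call $(\Sigma,E,X)$ \emph{algebraic} if $\Sigma$ is a closed Riemann surface, $E\ne\emptyset$ is finite, $X:\Sigma\setminus E\to\r^n$ is a conformal minimal immersion, and $\Phi$ has a pole at each point of $E$. These are precisely the complete FTC surfaces without boundary. If $m_q$ is the order of the pole at $q$, then \cite{CO}
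\begin{equation}\label{eq:CO}
\TC(X):=\int|\mathcal K|\,dA=2\pi\Big(2\,\mathrm{genus}(\Sigma)-2+\sum_{q\in E}m_q\Big).
\end{equation}

We use the following theorem of Alarc\'on and L\'opez \cite[Theorem 1.2; Section 6 for the flux]{AL1}, due to L\'opez \cite{L2} for $n=3$.

\begin{theorem}\label{th:AL}
Let $K$ be a smoothly bounded compact region in a closed Riemann surface $\Sigma$. Let $E'\subset K^\circ$ and $\emptyset\neq E''\subset\Sigma\setminus K$ be finite sets, with $E''$ meeting every component of $\Sigma\setminus K$. Let $X:K\setminus E'\to\r^n$ be a complete conformal minimal immersion of FTC, and let $\epsilon>0$. Then there is an algebraic $(\Sigma,E'\cup E'',Y)$ such that, on $K\setminus E'$, $|Y-X|<\epsilon$ and the fluxes of $X$ and $Y$ agree.
\end{theorem}

The next lemma is a version of the usual period domination argument.

\begin{lemma}\label{lem:periods}
Let $(\Sigma,E,X)$ be algebraic, $p\in E$, and $T\subset\Sigma\setminus\{p\}$ finite. Let $\theta_1,\dots,\theta_l$ be $\c^n$-valued meromorphic $1$-forms that are holomorphic off $T\cup\{p\}$ and have poles of order at most $\nu$ on $T$. Assume that their values span $\Phi(x)^\perp$ for all but finitely many $x$. Let $h$ range over the meromorphic functions with no pole other than $p$ that vanish to order $\nu$ on $T$. Then the classes of the forms $h\theta_a$ span $H^1(\Sigma\setminus\{p\},\c^n)$.
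\end{lemma}
\begin{proof}
We may assume that $\Sigma$ has positive genus. Fix one such function $h_0\not\equiv0$. Choose a canonical homology basis of loops $\Gamma_i$ that avoid $p$ and the zeros of $h_0$, and whose union has connected complement. Suppose that $\sum_i c_i\cdot\int_{\Gamma_i}h\theta_a=0$ for all $h$ and $a$, where $c_i\in\c^n$. By Theorem \ref{th:BR}, this persists for every continuous function $h$ on the union of the loops. Taking $h$ supported in a short arc of $\Gamma_i$, we get $c_i\cdot\theta_a=0$ on that arc, hence everywhere. So $c_i$ is a multiple of $\Phi(x)$ for generic $x$. If $c_i\ne0$, the Gauss map is constant. By completeness $X$ is then a covering of a plane, which is impossible in positive genus.
\end{proof}

We now turn to growth. On a complete surface, the Fiala--Hartman inequality \cite[Chapter 4]{SST} bounds the length of $\partial B(r)$, for almost every $r$, by $\int_0^r(2\pi-\int_{B(s)}\mathcal K\,dA)\,ds$. Hence
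\begin{equation}\label{eq:FH}
\Area\,B(r)\le\Big(\pi+\frac12\int_{B(r)}|\mathcal K|\,dA\Big)r^2,
\end{equation}
and the first estimate in \eqref{eq:slow} implies the second. A complete surface with $\int^\infty r\,dr/\Area\,B(r)=\infty$ is parabolic \cite[Theorem 7.3]{G}. From now on we replace each gauge $\varphi$ by $\min\{\varphi(r),\log(r+2)\}$, so that \emph{$\varphi$-slow surfaces are parabolic}.

\begin{lemma}\label{lem:sharp}
If a complete minimal immersion $Y$ passes by all minimal discs, then $\Area\,B(r)/r^2\to\infty$ and $\TC(Y)=\infty$.
\end{lemma}
\begin{proof}
Let $\rho$ be the intrinsic distance from a point $x$, and let $u=|Y-Y(x)|^2$. Then $\Delta u=4$ and $|\nabla u|\le2\rho$. So $4\int\psi(\rho)\le2\int\rho|\psi'(\rho)|$ for every compactly supported cutoff $\psi$. This gives the familiar fact that $\Area\,B(x,r)/r^2$ is nondecreasing in $r$. Its limit $\Theta$ does not depend on $x$, and therefore bounds this ratio for all $x$ and $r$.

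The Enneper surface of order $k$ has metric $(1+|z|^{2k})^2|dz|^2$. For its discs $\{|z|\le R\}$, the ratio of area to squared radius tends to $(2k+1)\pi$ as $R\to\infty$. Now $Y$ passes by these discs, and uniform convergence of harmonic maps implies $C^1$ convergence in the interior. Hence $\Theta\ge(2k+1)\pi$ for all $k$. The second assertion follows from \eqref{eq:FH}.
\end{proof}

\section{A bridge principle with bounded total curvature}

The order of the quantifiers is the point of the next statement.

\begin{theorem}\label{th:bridge}
Let $(\Sigma_j,E_j,X_j)$ be algebraic and $p_j\in E_j$, $j=0,1$. There is a constant $d$ with the following property. Let $\epsilon>0$, and let $D_j\subset\Sigma_j$ be closed discs with $p_j\in D_j^\circ$ and $D_j\cap E_j=\{p_j\}$. Then there are an algebraic $(\Sigma,E,Y)$ and disjoint holomorphic embeddings into $\Sigma$ of neighborhoods of the sets $W_j=\Sigma_j\setminus D_j^\circ$ such that:
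\begin{enumerate}[(i)]
\item $\Sigma\setminus(W_0\cup W_1)$ is an annulus, and $E$ consists of the sets $E_j\setminus\{p_j\}$ and one point of this annulus;
\item $Y-X_j$ extends harmonically to $W_j$, where $|Y-X_j|<\epsilon$;
\item $Y$ and $X_j$ have the same flux on $W_j\setminus E_j$;
\item $\TC(Y)\le d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $X$ for the map equal to $X_j$ on $\Sigma_j\setminus E_j$, and put $\Phi=2\partial X$.

\medskip\noindent\emph{Step 1: choices independent of $\epsilon$ and of the discs $D_j$.}
For $s=(s_0,\hat s)\in\c\times\c^{n-2}$, set
\[
\Psi(s)=\big(s_0^2-\hat s\cdot\hat s,\ i(s_0^2+\hat s\cdot\hat s),\ 2s_0\hat s\big)\in\c^n.
\]
Then $\Psi\cdot\Psi=0$, the values of $\Psi$ span $\c^n$, and $\Psi^{-1}(0)$ has codimension $2$. Where $s_0\ne0$, the image of $D\Psi_s$ is $\Psi(s)^\perp$. After a rotation of $\r^n$, the form $\eta=(\Phi_1-i\Phi_2)/2$ vanishes identically on neither $\Sigma_j$. Thus
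\[
\Phi=\Psi(s)\eta,\qquad s=\Big(1,\frac{\Phi_3}{2\eta},\dots,\frac{\Phi_n}{2\eta}\Big).
\]
Let $T$ be the set of poles of $s$ and $\eta$ other than $p_0,p_1$. Choose $\nu$ larger than twice the maximal pole order of $s$ on $T$ plus that of $\eta$. For admissible $F$, the form $\Psi(s+F)\eta-\Phi$ is then holomorphic, and it is small when $F$ is small.

Choose $U_j$ to contain no zero or pole of $\eta$, and no pole of $s$, other than $p_j$. On $U_j$ we can write $\eta=v_j^2\zeta_j^{\kappa_j}d\zeta_j$, where $\kappa_j\in\{0,1\}$ has the parity of the order of $\eta$ at $p_j$. Put
\[
\omega=\sigma^{\kappa_0}(\sigma-1)^{\kappa_1}d\sigma .
\]
Substituting $\sigma=j+t\zeta_j$ gives $\omega=\mu_j^2\zeta_j^{\kappa_j}d\zeta_j$, where $\mu_j=c_j(t)u_j(t\zeta_j)$ and
\[
c_j(t)^2=\pm t^{\kappa_j+1},\qquad u_0(x)=(1-x)^{\kappa_1/2},\qquad u_1(x)=(1+x)^{\kappa_0/2}.
\]
These are data as in Section 2.2. For any $(n-1)$-tuple $S$ of sections, the forms $\Psi(S')\eta$ and $\Psi(S'')\omega$ agree near $C_j$. They define a meromorphic form $\Phi[S]$ on $\Sigma^t$ with $\Phi[S]\cdot\Phi[S]=0$. We also use Section 2.2 with the trivial data $v_j=c_j=u_j=1$, for which sections are just meromorphic functions on $\Sigma^t$.

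Let $b=\dim H^1(W,\c^n)$. The Lie algebra $\mathfrak{so}(n,\c)$ is spanned by nilpotent matrices, and $\mathfrak{so}(n,\c)w=w^\perp$ for $w\neq0$. Apply Lemma \ref{lem:periods} twice on each $\Sigma_j$. We get vectors $w_a\in\c^{n-1}$, nilpotent matrices $L_a\in\mathfrak{so}(n,\c)$, and admissible functions $h_a,g_a$ with poles only at $p_0,p_1$, such that
\begin{equation}\label{eq:bases}
\big\{[h_aD\Psi_s(w_a)\eta]\big\}_{a=1}^b\quad\text{and}\quad\big\{[g_aL_a\Phi]\big\}_{a=1}^b\quad\text{are bases of }H^1(W,\c^n).
\end{equation}
(If $b=0$, the variables $x$ below are absent.) Fix $m$ so large that Lemma \ref{lem:glue} applies to $s$ and the $h_a$, and with the trivial data to the $g_a$. We obtain sections $s_t$, $h_{a,t}$ and functions $g_{a,t}$.

The form $\omega$ is real and of constant sign on $(0,1)$. So there are real polynomials $P_1,\dots,P_n$, divisible by $(\sigma(\sigma-1))^{m+3}$, with $\int_0^1P_iP_k\,\omega=\pm\delta_{ik}$. Let $P_{i,t}$ be the sections given by Lemma \ref{lem:glue}(b). Choose $z_1,\dots,z_n\in\c^{n-1}$ so that the vectors $\Psi(z_i)$ form a basis of $\c^n$.

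\medskip\noindent\emph{Step 2: the periods and the relative position.}
The segment $I^t$ runs from a point $a_0\in C_0$ to a point $a_1\in C_1$, both independent of $t$. Put $\tau=X(a_1)-X(a_0)$. For $x\in\c^b$ and $\lambda\in\c^n$, let
\[
S_t(x,\lambda)=s_t+\sum_{a}x_ah_{a,t}w_a+t^{-m-2}\sum_{i}\lambda_iP_{i,t}z_i .
\]
By Lemma \ref{lem:glue}, uniformly for bounded $(x,\lambda)$,
\begin{align*}
S_t'&=s+\sum_a x_ah_aw_a+O(t)&&\text{on }W(R),\\
t^{m+2}S_t''&=\sum_i\lambda_iP_iz_i+O(t)&&\text{on }I^t,
\end{align*}
and $S_t'-s$ is admissible. So the last summand of $S_t$ is negligible on $W(R)$ but dominant on $I^t$. Consider the holomorphic maps $H_t:\c^b\times\c^n\to H^1(W,\c^n)\times\c^n$,
\[
H_t(x,\lambda)=\Big(\big[\Phi[S_t]-\Phi\big],\ \ t^{2m+4}\Big(\int_{I^t}\Phi[S_t]-\tau\Big)\Big).
\]
As $t\to0$ they converge locally uniformly to
\[
H_0(x,\lambda)=\Big(\Big[\Psi\Big(s+\sum_ax_ah_aw_a\Big)\eta-\Phi\Big],\ \ \pm\sum_i\lambda_i^2\Psi(z_i)\Big).
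\]
By \eqref{eq:bases} and the choice of the $z_i$, the origin is an isolated zero of $H_0$, of local degree $2^n\neq0$. Hence, for small $t$, the map $H_t$ has a zero $(x_t,\lambda_t)$, and we can arrange that $(x_t,\lambda_t)\to0$.

Put $S_t^*=S_t(x_t,\lambda_t)$ and $\Phi_t^*=\Phi[S_t^*]$. Then
\begin{equation}\label{eq:star}
\Phi_t^*-\Phi\ \text{is holomorphic and exact on }W(R),\qquad \int_{I^t}\Phi_t^*=\tau,
\end{equation}
and $\Phi_t^*-\Phi\to0$ uniformly on $W(R)$ for every $R$.

\medskip\noindent\emph{Step 3: removing the branch points.}
Now let $D_j$ and $\epsilon<1$ be given. The harmonic map $X_0$ is unbounded near $p_0$, since $\Phi$ has a pole there. So we can fix $R>1$ such that $W_0\cup W_1$ lies in the interior of $W(R)$ and
\begin{equation}\label{eq:R}
\max_{|\zeta_0|=R}|X|>2+\max_{C_0\cup C_1}|X|.
\end{equation}
Next fix $t$ so small that:
\begin{itemize}
\item the primitives of $\Phi_t^*-\Phi$ on the two components of $W(R)$ that vanish at $a_0$ and $a_1$ are smaller than $\epsilon/2$;
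\item $\Phi_t^*$ has no zeros on $W$;
\item the classes $[g_{a,t}L_a\Phi_t^*]$ form a basis of $H^1(W,\c^n)$, which is possible by \eqref{eq:bases}.
\end{itemize}

The form $\Phi^*_t$ has finitely many zeros in $\Omega^t\setminus\{e\}$. Let $f$ be a section given by Lemma \ref{lem:glue}(c) for this set, and put
\[
\Phi^y=\Phi[S_t^*+fy],\qquad y\in\c^{n-1}.
\]
At a zero of $f''$ in $\Omega^t\setminus\{e\}$ we have $\Phi^y=\Phi_t^*\ne0$. If $\Phi^y$ vanishes at another point $\sigma\in\Omega^t\setminus\{e\}$, then
\[
y=\frac{w-(S_t^*)''(\sigma)}{f''(\sigma)}\qquad\text{for some } w\in\Psi^{-1}(0).
\]
The pairs $(\sigma,w)$ range over a set of complex dimension $n-2$, so these $y$ form a null set in $\c^{n-1}$. Thus, for almost every small $y$, the form $\Phi^y$ has no zeros on $\Sigma^t\setminus\{e\}$.

To restore the periods, consider
\[
A(x)=\prod_{a=1}^b\exp(x_ag_{a,t}L_a):\ \Sigma^t\setminus\{e\}\to SO(n,\c).
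\]
This map is holomorphic, is meromorphic at $e$ because the $L_a$ are nilpotent, and equals the identity to order $\nu$ on $T$. So $A(x)\Phi^y-\Phi$ is holomorphic on $W(R)$. Its class in $H^1(W,\c^n)$ is holomorphic in $(x,y)$ and vanishes at $(0,0)$, where its derivative in $x$ is invertible. The implicit function theorem gives $x(y)$, tending to $0$ with $y$, for which this class is zero. Set
\[
\tilde\Phi=A(x(y))\Phi^y
\]
with $y$ small and generic. Then $\tilde\Phi\cdot\tilde\Phi=0$, the form $\tilde\Phi$ has no zeros off $e$, and $\tilde\Phi-\Phi$ is holomorphic and exact on $W(R)$. Moreover, $\tilde\Phi-\Phi^*_t$ is as small as we wish on $W(R)\cup I^t$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $\Sigma=\Sigma^t$ and $E=(E_0\setminus\{p_0\})\cup(E_1\setminus\{p_1\})\cup\{e\}$. The homology of $\Omega^t\setminus\{e\}$ is generated by $C_0$ and $C_1$, and each component of $W$ is attached along a single circle. So $H_1(\Sigma\setminus E)$ is generated by loops in $W\setminus E$. On these loops $\tilde\Phi$ has the same periods as $\Phi$. Therefore
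\[
Y=X(a_0)+\mathrm{Re}\int_{a_0}\tilde\Phi
\]
is a well defined conformal minimal immersion of $\Sigma\setminus E$, and (i) and (iii) hold. By \eqref{eq:star}, $Y(a_1)$ is as close to $X(a_1)$ as we wish. So for small $y$ we have $|Y-X|<\epsilon$ on $W(R)$, which gives (ii).

If $\tilde\Phi$ were holomorphic at $e$, then $Y$ would be harmonic on $\Omega^t$, and \eqref{eq:R} would contradict the maximum principle. Hence $(\Sigma,E,Y)$ is algebraic.

Finally, the poles of $\tilde\Phi$ in $W$ have the same orders as those of $\Phi$. The pole at $e$ has order at most
\[
2\max\{2m+2,\ \ell,\ \deg P_1,\dots,\deg P_n\}+4+b(n-1)(2m+2).
\]
This number depends only on the choices in Step 1, so (iv) follows from \eqref{eq:CO}.
\end{proof}

\section{Fusion theorems with slow growth}

To control the topology we must record the end at which each new piece is attached. A \emph{scheme} is an infinite sequence of algebraic surfaces $(\Sigma_k,E_k,X_k)$, $k\ge1$, together with points $p_k\in E_k$ and \emph{labels} $q_k\in\mathcal L_{k-1}$, where
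\[
\mathcal L_0=\{\infty\},\qquad \mathcal L_k=\mathcal L_{k-1}\sqcup(E_k\setminus\{p_k\}).
\]
Its \emph{model} is the union of compact surfaces $K_0\subset K_1\subset\cdots$, where the boundary curves of $K_k$ are labelled by $\mathcal L_k$. The surface $K_0$ is a disc. To obtain $K_k$, attach a copy of $\Sigma_k$ with $\#E_k+1$ holes to the curve $q_k$ of $K_{k-1}$, and a collar to each other curve. The free curves of the new piece are labelled by $q_k$ and by $E_k\setminus\{p_k\}$. We call step $k$ \emph{trivial} if $\Sigma_k\setminus E_k$ is simply connected.

\begin{theorem}\label{th:fusion}
Fix a scheme, a gauge $\varphi$, and numbers $\epsilon_k>0$. Let $M_k\subset\Sigma_k\setminus E_k$ be closed regions, possibly empty, whose closures in $\Sigma_k$ contain neither $p_k$ nor any $q_l$. Then there are a Riemann surface $N$ homeomorphic to the model, containing $\bigsqcup_kM_k$ as a closed subset, and a $\varphi$-slow conformal minimal immersion $Y:N\to\r^n$ such that, on each $M_k$, $|Y-X_k|\le\epsilon_k$ and the fluxes of $Y$ and $X_k$ agree.

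If each label that is used infinitely often is used in infinitely many nontrivial steps, then $Y$ has WFTC.
\end{theorem}
\begin{proof}
We construct algebraic surfaces $(\hat N_k,\mathcal L_k,Y_k)$ with $\TC(Y_k)\le d_k$. Let $Y_0:\c\to\r^n$ be a plane. Put $o=0$, $d_0=r_0=0$ and $V_0=M_0=\emptyset$. Given $Y_{k-1}$, make the following choices \emph{in this order}.
\begin{enumerate}
\item Let $d_k$ be the constant of Theorem \ref{th:bridge} for $(Y_{k-1},q_k)$ and $(X_k,p_k)$.
\item Choose $r_k>r_{k-1}+1$ with $\varphi(r_k)\ge d_k+\varphi(0)$. Let $Q_k$ be the closed intrinsic ball of $Y_{k-1}$ with center $o$ and radius $2r_k$. It is compact.
\item Remove from $\hat N_{k-1}$ small open discs about those ends that occur among $q_k,q_{k+1},\dots$. Call the result $V_k$. Take the discs so small that $V_k^\circ$ contains $Q_k$, $V_{k-1}$, $\overline{M}_{k-1}$ and all the other ends.
\item Choose $\beta_k>0$ so that every conformal harmonic map within $\beta_k$ of $Y_{k-1}$ on $V_k\setminus\mathcal L_{k-1}$ has these properties on $Q_k$: it is an immersion, its lengths are at least half those of $Y_{k-1}$, and its total curvature is at most $d_{k-1}+\varphi(0)$. This is possible by the Cauchy estimates.
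\item Apply Theorem \ref{th:bridge} with error $2^{-k}\min_{l\le k}\min\{\beta_l,\epsilon_l\}$. Use the disc removed about $q_k$, and a disc about $p_k$ disjoint from $\overline M_k$. This defines $\hat N_k$ and $Y_k$. Give the new end the label $q_k$.
\end{enumerate}
Now $V_k$ and $\overline M_k$ are disjoint subsets of $\hat N_k$ that contain no end labelled $q_l$ with $l>k$. So the induction can continue.

Let $N$ be the increasing union of the surfaces $V_k\setminus\mathcal L_{k-1}$. Deleting from $V_k$ shrinking discs about its remaining ends gives an exhaustion of $N$. By Theorem \ref{th:bridge}(i), it is the exhaustion that defines the model. Each $V_k$ meets only finitely many $M_l$, so $\bigsqcup_l M_l$ is closed in $N$.

The maps $Y_k$ converge to a conformal harmonic map $Y:N\to\r^n$. The difference $Y-Y_{k-1}$ extends harmonically to $V_k$ and is at most $\beta_k$ there. Likewise $|Y-X_k|\le\epsilon_k$ on $M_k$, and the fluxes agree.

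By the fourth choice, a path from $o$ of $Y$-length less than $r_k$ cannot leave $Q_k$. Since $r_k\to\infty$, the sets $Q_k$ cover $N$, and so $Y$ is an immersion. Also $B(r_k)\subset Q_k$, so $Y$ is complete. For $r_{k-1}\le r\le r_k$ we get
\[
\int_{B(r)}|\mathcal K|\,dA\le d_{k-1}+\varphi(0)\le\varphi(r_{k-1})\le\varphi(r).
\]
With \eqref{eq:FH}, this shows that $Y$ is $\varphi$-slow.

For the last assertion it suffices to show that each annular end of $N$ has FTC. For large $k$, the component of $N\setminus K_k$ containing such an end is an annulus. So its label is eventually constant, and from then on it is used only in trivial steps. By hypothesis it is eventually not used at all. The end is then one of the punctures of some $V_k$. There $\partial Y-\partial Y_{k-1}$ is holomorphic, so $\partial Y$ has a pole and the end has FTC.
\end{proof}

\begin{proof}[Proof of Theorem III]
Fill in the punctures of $M_k$, enlarge it slightly, and cap each boundary curve with a disc. This gives a closed surface $\Sigma_k$ of the same genus. Let $E_k$ consist of the punctures and one point in each cap, and let $p_k$ be one of the latter points. By Theorem \ref{th:AL} we may replace $X_k$ by an algebraic immersion of $\Sigma_k\setminus E_k$ that has the same flux on $M_k$ and is within $\epsilon_k/2$ of $X_k$ there.

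Form a scheme from these surfaces and infinitely many catenoids, the latter with empty marked regions, and take every label $q_k$ equal to $\infty$. Apply Theorem \ref{th:fusion} with errors $\epsilon_k/2$. The catenoids ensure WFTC and add no genus. Every component of $N\setminus\bigsqcup_kM_k$ contains an end of $N$, so $N$ is an extension.
\end{proof}

\subsection{Universal minimal surfaces}

\begin{lemma}\label{lem:dense}
There are algebraic surfaces $(\Sigma_k,\{p_k\},X_k)$ of positive genus, and regions $M_k\subset\Sigma_k$ that are complements of open discs about $p_k$, with the following property. For every conformal minimal immersion $X:M\to\r^n$ of a compact bordered surface and every $\epsilon>0$, there are infinitely many $k$ for which some holomorphic embedding $h:M\to M_k$ satisfies $|X_k\circ h-X|<\epsilon$.

If $M$ ranges only over discs, the same holds with all $\Sigma_k$ of genus zero.
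\end{lemma}
\begin{proof}
For each surface $V$ in the family of Lemma \ref{lem:count}, fix an exhaustion by smoothly bounded compact regions. Fix also a countable set of conformal minimal immersions $V\to\r^n$ that is dense in the compact-open topology. There are countably many triples $(K,X',l)$ made of one of these regions, one of these immersions on the same $V$, and an integer $l\ge1$.

Given such a triple, enlarge $K$ slightly and attach \emph{one connected} surface of positive genus along its whole boundary. This gives a closed Riemann surface $\Sigma\supset K$ with $\Sigma\setminus K$ connected. Pick $p\notin K$. Theorem \ref{th:AL} yields an algebraic immersion of $\Sigma\setminus\{p\}$ within $1/l$ of $X'$ on $K$. Remove a small disc about $p$ and enumerate the results. The required property follows from Lemma \ref{lem:count}, applied to a neighborhood of $M$ to which $X$ extends.

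For discs, take $V$ to be the unit disc, exhausted by concentric discs, and take $\Sigma$ to be the sphere.
\end{proof}

\begin{proof}[Proof of Theorems I and II]
Every open surface $S$ has a simple exhaustion \cite{FMM}. This means that $S$ is built from a disc by finitely or infinitely many steps, each of which attaches a pair of pants or an annulus with a handle to one boundary curve, and collars to the others. So $S$ is the model of a scheme, for the moment possibly finite, whose pieces are catenoids and Chen--Gackstatter tori. Give these pieces empty marked regions.

Choose an end $\xi$ of $S$. For Theorem I take $\xi$ non-planar. For Theorem II take $\xi$ non-annular if $S$ has infinite topology. After the $k$-th step, insert the $k$-th surface of Lemma \ref{lem:dense} at the label of the boundary curve that faces $\xi$. If the original steps run out, keep inserting at that label. We use the first sequence of the lemma for Theorem I and the genus zero sequence for Theorem II.

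The inserted pieces have one end, so they create no new labels. In genus zero they do not change the model. Otherwise they only add handles converging to $\xi$, which was already non-planar. The genus, the space of ends and the subset of non-planar ends are then unchanged, so the model is still homeomorphic to $S$ by the classification of open surfaces \cite{Ri}.

Apply Theorem \ref{th:fusion} with the regions $M_k$ of Lemma \ref{lem:dense} and errors tending to $0$. The resulting $\varphi$-slow immersion $Y$ passes by every compact minimal surface in the first case, and by every minimal disc in the second.

Finally, suppose that a label is used infinitely often, but in only finitely many nontrivial steps. All original steps are nontrivial, so this label eventually faces $\xi$, and $\xi$ is annular. By our choice of $\xi$, this cannot happen if $S$ has infinite topology. In that case $Y$ has WFTC.
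\end{proof}

Taking $S$ to be the plane, and recalling that a simply connected parabolic surface is $\c$, we obtain the following.

\begin{corollary}
For every gauge $\varphi$ there is a $\varphi$-slow conformal minimal immersion $\c\to\r^n$ that passes by all minimal discs. In particular its image is dense.
\end{corollary}

\subsection{The conformal type of universal surfaces}

\begin{proof}[Proof of Theorem IV]
The condition is necessary, because every compact bordered Riemann surface admits a conformal immersion into a plane \cite{GN}. Assume now that it holds, and let $M_k$, $X_k$ be as in the first part of Lemma \ref{lem:dense}.

\begin{claim}
For every compact connected $K\subset N$, a neighborhood of $M_k$ in $\Sigma_k$ embeds holomorphically in $N\setminus K$.
\end{claim}

Let $M^+\subset\Sigma_k$ be a slightly larger region than $M_k$, containing an outer collar $A=\{1\le|\zeta|\le\rho\}$ disjoint from $M_k$. For any $J$, some compact bordered Riemann surface contains $J$ disjoint copies of $M^+$, and hence so does $N$. Fix a conformal metric on $N$. Choose $\delta>0$ so that the closed $\delta$-neighborhood $K^+$ of $K$ is compact and every closed $\delta$-ball centered on $K$ lies in a topological disc.

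Each circle $\{|\zeta|=\text{const}\}$ in a copy of $A$ bounds a compact region of positive genus. Since $N$ is open, such a circle cannot lie in a disc. So if it meets $K$, it has length at least $\delta$ inside $K^+$. If all the circles of one copy meet $K$, the Cauchy--Schwarz inequality gives
\[
\Area(A\cap K^+)\ge\frac{\delta^2\log\rho}{2\pi}.
\]
The number of such copies is therefore bounded independently of $J$. In each other copy some circle misses $K$, and $K$ lies on the compact side of such a circle for at most one copy. For large $J$, some copy has a circle whose compact side is disjoint from $K$. This proves the claim.

The space of conformal minimal immersions $N\to\r^n$, with the compact-open topology, is nonempty and completely metrizable, and the complete immersions are residual in it \cite[Theorem 1.1]{AL2}. Let $\mathcal U_k$ be the set of those $Y$ with $|Y\circ h-X_k|<1/k$ on $M_k$ for some holomorphic embedding $h:M_k\to N$. This set is open.

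To see that it is dense, let $K\subset N$ be a smoothly bounded compact region that is Runge, that is, whose complement has no relatively compact components. Take $h$ as in the claim. Since $\partial M_k$ is connected, $K\cup h(M_k)$ is Runge too. A conformal minimal immersion near a Runge compact set is a uniform limit of global ones \cite[Theorem 3.6.1]{AFL}. So we can simultaneously approximate any given immersion on $K$ and $X_k\circ h^{-1}$ on $h(M_k)$.

Thus $\bigcap_k\mathcal U_k$ is residual, and its members are universal by Lemma \ref{lem:dense}.
\end{proof}

\end{document}
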